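\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{linearity}{Linearity Theorem}
\newtheorem*{maintheorem}{Degree Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}

\title[Degrees of preimages]{Degrees of preimages of subvarieties of $\mathbf P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an endomorphism of $\mathbf P^n_{\mathbb C}$ of algebraic degree $q\geq2$, and let $V$ be a subvariety of any codimension.
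We prove that the reduced preimage of $V$ has degree at least $\deg V$, with equality only when $V$ and its preimage are linear.
If $V$ is not linear, this degree is at least $\frac32\deg V$ and at least $c_n\,q\deg V$, with $c_n>0$ explicit.
The constant $\frac32$ and the order of growth $q\deg V$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The ground field is $\mathbb C$, and subvarieties are closed and irreducible.
Let $f:\mathbf P^n\to\mathbf P^n$ be given by $n+1$ forms of degree $q\geq2$ with no common zero; we call $q$ the \emph{algebraic degree} of $f$.
Preimages always carry the reduced structure.
Since $f$ is finite and flat, every component of the preimage of a subvariety $V$ maps onto $V$, and $\deg f^{-1}(V)$ is the sum of the degrees of these components.
Counted with multiplicities, the sum would be $q^{n-\dim V}\deg V$.
We ask how much of it can be lost to ramification.
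The case $f^{-1}(V)=V$ was settled by Luo--Meng \cite{LM26}.

\begin{linearity}
A subvariety $V\subseteq\mathbf P^n$ with $f^{-1}(V)=V$ is linear.
\end{linearity}

We first recall the earlier work on this theorem and on preimages in general.

The theorem was known for plane curves by Forn\ae ss--Sibony and Cerveau--Lins Neto \cite{FS94,CLN00}, and for smooth hypersurfaces by Cerveau--Lins Neto and Beauville \cite{CLN00,Bea01}.
H\"oring proved it for divisors in $\mathbf P^3$ \cite{Hor17}, and Broustet--H\"oring for divisors in $\mathbf P^4$ \cite{BH26}.
After \cite{LM26}, Matsuzawa--Yoshikawa gave a second proof by means of Du Bois complexes, and showed that the totally invariant subvarieties are coordinate subspaces for a common system of coordinates \cite{MY26}.
Both proofs of the general case use the invariance of $V$ to pass to high iterates of $f$.

An earlier approach, due to Briend--Cantat--Shishikura \cite{BCS04}, started from the bound $q^c$ of Briend--Duval for the local degree of $f$ along a subvariety of codimension $c$ \cite{BD01}.
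The proof of that bound contained an error, and the approach remained incomplete; see the account in \cite[Section~1]{LM26}.

Without invariance, the ramification formula gives
$\deg f^{-1}(V)\geq q\deg V-(n+1)(q-1)$ for a hypersurface $V$.
This is useful only when $\deg V$ is large, and it does not apply in higher codimension.
On the local side, Ebenfelt--Rothschild asked whether a germ whose reduced preimage under a finite map is smooth must be smooth.
Positive answers were given when the preimage is not contained in the ramification divisor \cite{ER07,Leb08,Den16}, for hypersurfaces \cite{GR19}, and for geometric complete intersections \cite{Now23}.
For affine cones, their question concerns the case $\deg f^{-1}(V)=1$.

Our main result removes the invariance hypothesis from the Linearity Theorem and makes it quantitative in every codimension.

\begin{maintheorem}\phantomsection\label{thm:main}
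Let $f:\mathbf P^n\to\mathbf P^n$ be an endomorphism of algebraic degree $q\geq2$.
Let $V\subseteq\mathbf P^n$ be a subvariety of dimension $r$ and degree $d$, whose linear span has dimension $m$.
Then
\[
 \deg f^{-1}(V)\geq d,
\]
with equality if and only if $V$ and $f^{-1}(V)$ are both linear subspaces.
If $V$ is not linear, then
\begin{enumerate}
\item $\displaystyle\deg f^{-1}(V)\geq\Bigl(2-\frac1q\Bigr)d\geq\frac32\,d$;
\item $\displaystyle\deg f^{-1}(V)>\frac{qd}{4(m+1)\binom mr}$;
\item $\displaystyle\deg f^{-1}(V)\geq q+1-\Bigl\lfloor\frac qd\Bigr\rfloor\geq\frac q2+1$;
\item $\displaystyle\deg f^{-1}(V)\geq qd\,\bigl(1-2n(n-r)\,d^{-1/(n-r)}\bigr)$.
\end{enumerate}
\end{maintheorem}

The first assertion contains the Linearity Theorem.
Its proof uses no iteration.
It also shows that the Briend--Duval bound holds on average.
Indeed, the local degrees of $f$ over a general point of $V$ have mean
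$q^{n-r}d/\deg f^{-1}(V)\leq q^{n-r}$.
By (2), the mean is $O_n(q^{n-r-1})$ unless $V$ is linear.
Applied to the iterates of $f$, part (2) gives
\[
 \deg f^{-k}(V)>\frac{q^k\deg V}{2^{n+2}(n+1)}\qquad(k\geq1)
\]
for every nonlinear $V$.

The examples in Section~\ref{sec:examples} exist for all $1\leq r<n$.
They show that the constant $\frac32$ in (1) is attained, and that the order $qd$ in (2) is optimal.
For even $q$, the bound $\frac q2+1$ in (3) is within $2$ of the minimum.
The bound (4) is asymptotically sharp as $d\to\infty$.

\begin{remark}\label{rem:open}
We do not determine the best constant in (2).
By Example~\ref{ex:heron} it is at most $\frac14$, and the natural guess is that $\deg f^{-1}(V)>qd/4$ for every nonlinear $V$ of any codimension.
The theorem gives this when $q\leq7$, when $d=2$, and when $d\geq(3n(n-r))^{n-r}$.
We have not proved it in general.
\end{remark}

\begin{remark}\label{rem:inputs}
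Our starting point is the linear relation on a general fiber found by Luo--Meng \cite[Lemma~3.1]{LM26}.
We refine it to a relation whose coefficients are the Pl\"ucker vectors of the tangent spaces of $f^{-1}(V)$.
To count relations, we use the Eisenbud--Green--Harris conjecture, proved in characteristic zero in the recent preprint \cite{Ope26} and recalled in Theorem~\ref{thm:egh}.
Part (3) does not depend on that preprint.
Neither does part (2), if one allows a smaller constant depending only on $n$; see Remark~\ref{rem:elementary}.
\end{remark}

The following notation is kept throughout.

\begin{setup}\label{setup:standing}
Let $f=[f_0:\cdots:f_n]$ and $V$ be as in the \hyperref[thm:main]{Degree Theorem}, with $1\leq r<n$.
Put
\begin{itemize}
\item $F=(f_0,\ldots,f_n):\mathbb C^{n+1}\to\mathbb C^{n+1}$ and $R=\mathbb C[X_0,\ldots,X_n]$;
\item $W=f^{-1}(V)$, $w=\deg W$, and $t=r(q-1)-1$;
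\item $\widehat V,\widehat W\subseteq\mathbb C^{n+1}$, the affine cones over $V$ and $W$.
\end{itemize}
Let $U\subseteq V$ be a dense open set as in Lemma~\ref{lem:trace}.
In particular, $U$ is smooth and $f^{-1}(U)\to U$ is finite \'etale, say of degree $M$.
The projection formula gives
\begin{equation}\label{eq:projection}
 Md=q^rw.
\end{equation}

For $y\in U$, put $Z_y=f^{-1}(y)$.
Choose a nonzero vector $v_y$ over $y$, and for each $x\in Z_y$ a vector $v_x$ over $x$ with $F(v_x)=v_y$.
For a form $P$, abbreviate $P(v_x)$ to $P(x)$.
Let $T_y$ be the tangent space of $\widehat V$ at $v_y$, and $T_x$ that of $\widehat W$ at $v_x$.
These are $(r+1)$-dimensional subspaces of $\mathbb C^{n+1}$, and $v_x\in T_x$.

A \emph{relation of degree $j$} on $Z_y$ is a tuple of scalars $(\lambda_x)_{x\in Z_y}$ with $\sum_x\lambda_xP(x)=0$ for all $P\in R_j$.
Let $u_y(j)$ be the dimension of the space of such relations.
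Thus $u_y(j)=M-h_y(j)$, where $h_y$ is the Hilbert function of $Z_y$.
\end{setup}

\begin{proof}[Proof of the {\hyperref[thm:main]{Degree Theorem}}]
There is nothing to prove if $r=0$ or $r=n$, so we work in Setup~\ref{setup:standing}.
For $y\in U$, Lemma~\ref{lem:relation} provides generators $\eta_x$ of the lines $\bigwedge^{r+1}T_x$, $x\in Z_y$, such that each coordinate of the tuple $(\eta_x)_x$ is a relation of degree $t$.
Hence
\begin{equation}\label{eq:span}
 u_y(t)\geq\dim\operatorname{span}\{\eta_x:x\in Z_y\}\geq1.
\end{equation}
Lemma~\ref{lem:count}(a) gives $M\geq q^r$, that is, $w\geq d$.

Suppose that $w<(2-1/q)d$, or equivalently $M<2q^r-q^{r-1}$.
By Lemma~\ref{lem:count}(b), we have $u_y(t)=1$ for every $y\in U$.
By \eqref{eq:span}, all the spaces $T_x$ with $x\in Z_y$ are equal to a single space $\Pi_y$.
The vectors $v_x$ span $\Pi_y$.
Otherwise the finite set $Z_y$ would lie in a projective $(r-1)$-plane and be cut out there by forms of degree $q$, so B\'ezout's theorem would give $M\leq q^{r-1}$.

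Now let $v_y$ vary in a small ball in $\widehat V$.
The $v_x$ are holomorphic functions of $v_y$, and their partial derivatives lie in $T_x=\Pi_y$.
The subbundle $(\Pi_y)$ of the trivial bundle is therefore stable under differentiation, so $\Pi_y=\Pi$ is constant on the ball.
Since every component of $W$ maps onto $V$, each has a nonempty analytic open subset in the $r$-plane $\mathbf P(\Pi)$.
Thus $W=\mathbf P(\Pi)$, and $d\leq w=1$.
This proves the first assertion and (1).

From now on $V$ is not linear.
Parts (3) and (4) are Lemmas~\ref{lem:adjunction} and~\ref{lem:large}.
For (2), put
\[
 a=\lceil q/2\rceil,\qquad \nu=\binom{m+1}{r+1}\geq3,\qquad b=\lceil w/d\rceil.
\]
We use the two alternatives of Lemma~\ref{lem:compare}.
In the first, some fiber has a nonzero relation of degree $t+\lfloor q/2\rfloor$.
Lemma~\ref{lem:count}(a) then gives $w/d\geq\lfloor q/2\rfloor+1$, which implies (2).
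In the second, since $M\leq bq^r$, Lemma~\ref{lem:count}(c) gives, for some $y\in U$,
\[
 \frac1\nu\binom{a+r}{r+1}<\frac1\nu\binom{a+r+1}{r+1}
 \leq u_y(t-a)\leq\binom{a+b+r}{r+1}-\binom{a+r}{r+1}.
\]
Consequently
\[
 1+\frac1\nu<\prod_{i=0}^r\frac{a+b+i}{a+i}\leq\exp\frac{(r+1)b}{a}.
\]
We have $\log(1+1/\nu)\geq1/(\nu+1)\geq3/(4\nu)$.
We also have $b\leq\frac32\,w/d$, because $w/d\geq\frac32$ by (1).
It follows that
\[
 \frac wd\geq\frac23\,b>\frac{a}{2(r+1)\nu}
 \geq\frac{q}{4(r+1)\nu}=\frac{q}{4(m+1)\binom mr}.\qedhere
\]
\end{proof}

\section{A trace lemma}
\label{sec:trace}

A polynomial differential form on $\mathbb C^{n+1}$ has \emph{weight} $k$ if pullback by each scalar $\lambda$ multiplies it by $\lambda^k$.
A nonzero $p$-form has weight at least $p$, with equality exactly when its coefficients are constant.

Let $\alpha$ be a polynomial $p$-form of weight $jq$.
Away from the critical values of $F$, define $\Tr\alpha$ as the sum of the pullbacks of $\alpha$ by the $q^{n+1}$ local inverses of $F$.
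This form extends holomorphically to $\mathbb C^{n+1}$; see \cite{Gri76}.
Indeed, over a general critical value $F$ is locally a disjoint union of maps $(z_0,z_1,\ldots,z_n)\mapsto(z_0^e,z_1,\ldots,z_n)$, for which the extension is a direct computation, and Hartogs' theorem does the rest.
Since $F(\lambda v)=\lambda^qF(v)$, the extension is a polynomial $p$-form of weight $j$.

Let $e(v)\geq1$ be the local degree of $F$ at $v$.
For a function $\alpha$, continuity gives
\begin{equation}\label{eq:trace-function}
 (\Tr\alpha)(v')=\sum_{v\in F^{-1}(v')}e(v)\alpha(v)
 \qquad(v'\in\mathbb C^{n+1}).
\end{equation}
Lemma~\ref{lem:relation} requires the analogous formula for forms along $\widehat V$, which may lie inside the set of critical values.
The formula is standard, and we include a proof.

\begin{lemma}\label{lem:trace}
There is a smooth dense open set $U\subseteq V$, over which $W\to V$ is \'etale, with the following property.
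Let $v'\in\widehat V\setminus\{0\}$ lie over $U$.
For $v\in F^{-1}(v')$, let $\sigma_v$ be the local holomorphic section of $\widehat W\to\widehat V$ with $\sigma_v(v')=v$.
Then, for every polynomial form $\alpha$ of weight divisible by $q$,
\[
 (\Tr\alpha)|_{\widehat V}=\sum_{v\in F^{-1}(v')}e(v)\,\sigma_v^*\alpha
 \qquad\text{near }v'.
\]
\end{lemma}

\begin{proof}
Put $N=q^{n+1}$.
Normalize the target of $F$ in a Galois closure of the function field extension defined by $F$, and resolve the singularities.
This gives a smooth variety $Y$, a surjective morphism $\pi:Y\to\mathbb C^{n+1}$, and morphisms $\phi_1,\ldots,\phi_N:Y\to\mathbb C^{n+1}$ with $F\circ\phi_i=\pi$.
For general $\tau\in Y$, the $\phi_i(\tau)$ are the $N$ distinct points of $F^{-1}(\pi(\tau))$.
Hence
\begin{equation}\label{eq:galois}
 \pi^*\Tr\alpha=\sum_{i=1}^N\phi_i^*\alpha
\end{equation}
on a dense open subset of $Y$, and so on all of $Y$.
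By continuity, for every $\tau\in Y$, each $v\in F^{-1}(\pi(\tau))$ occurs exactly $e(v)$ times among the $\phi_i(\tau)$.

Choose a subvariety $Y'\subseteq Y$ that is dominant and generically finite over $\widehat V$.
By generic smoothness, over a smooth dense open subset of $\widehat V$ both $Y'\to\widehat V$ and $\widehat W\to\widehat V$ are surjective and \'etale.
Near a point $v'$ of this subset, let $s$ be a holomorphic section of $Y'\to\widehat V$.
Each $\phi_i\circ s$ is one of the sections $\sigma_v$, and $\sigma_v$ occurs $e(v)$ times.
Pulling \eqref{eq:galois} back by $s$ gives the formula near $v'$.
The formula is compatible with scalar multiplication, so it holds over a dense open subset $U$ of $V$.
We shrink $U$ to make it smooth and $W\to V$ \'etale over it.
\end{proof}

\section{Tangent relations on a fiber}
\label{sec:relations}

Vanishing traces are a classical source of Cayley--Bacharach relations; see \cite{Gri76,BCD14}.
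In the present problem, the splitting of pullback on Du Bois complexes plays a similar role in \cite{MY26}.

The first identity below gives \eqref{eq:span}.
A general linear combination of its coordinates is a relation of the kind constructed with residues in \cite[Lemma~3.1]{LM26}.
The second identity links different fibers and is used in Lemma~\ref{lem:compare}.

\begin{lemma}\label{lem:relation}
In Setup~\ref{setup:standing}, fix a generator $\xi_y$ of $\bigwedge^{r+1}T_y$ for each $y\in U$.
There are generators $\eta_x$ of $\bigwedge^{r+1}T_x$, $x\in Z_y$, with the following properties.
\begin{enumerate}
\item[(a)] For every $P\in R_t$ and every $y\in U$,
\[
 \sum_{x\in Z_y}P(x)\,\eta_x=0.
\]
\item[(b)] For every $P\in R_{t+q}$, there is a linear endomorphism $\Psi_P$ of $\bigwedge^{r+1}\mathbb C^{n+1}$ such that, for every $y\in U$,
\[
 \sum_{x\in Z_y}P(x)\,\eta_x=\Psi_P(\xi_y).
\]
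\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $F$ at $v_x$ maps $T_x$ isomorphically onto $T_y$.
Let $\xi_x\in\bigwedge^{r+1}T_x$ correspond to $\xi_y$, and put $\eta_x=q\,e(v_x)\,\xi_x$.

Let $\theta$ be an $(r+1)$-form with constant coefficients, and let $P$ be a form of degree $t$ or $t+q$.
Since $t+r+1=rq$, the form $P\theta$ has weight $rq$ or $(r+1)q$.
The fiber $F^{-1}(v_y)$ consists of the points $\zeta v_x$ with $\zeta^q=1$ and $x\in Z_y$.
Both $F$ and $P\theta$ are invariant under multiplication by $\zeta$, so the $q$ points over $x$ contribute equally in Lemma~\ref{lem:trace}.
Evaluating on $\xi_y$, we obtain
\[
 \bigl\langle\Tr(P\theta)_{v_y},\xi_y\bigr\rangle
 =\sum_{x\in Z_y}P(x)\,\langle\theta,\eta_x\rangle.
\]
If $\deg P=t$, then $\Tr(P\theta)$ is an $(r+1)$-form of weight $r$, so it is zero.
This proves (a).
If $\deg P=t+q$, then $\Tr(P\theta)$ has weight $r+1$, so its coefficients are constant.
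Part (b) follows, with $\Psi_P$ the transpose of $\theta\mapsto\Tr(P\theta)$.
\end{proof}

\section{Counting relations}
\label{sec:counting}

We use the following case of the conjecture of Eisenbud--Green--Harris \cite{EGH96}.
It is proved in \cite[Section~1]{Ope26}; the lexicographic form also uses the theorem of Clements--Lindstr\"om \cite{CL69}.
The variables are ordered by $z_1>\cdots>z_n$.

\begin{theorem}\label{thm:egh}
Let $\mathfrak a\subseteq\mathbb C[z_1,\ldots,z_n]$ be a homogeneous ideal containing a regular sequence of $n$ forms of degree $q\geq2$.
Then some monomial ideal $J\supseteq(z_1^q,\ldots,z_n^q)$ has the same Hilbert function as $\mathfrak a$ and the following property.
In each degree, the monomials outside $J$ are the lexicographically smallest ones among the monomials with all exponents less than $q$.
\end{theorem}

The next lemma converts relations on a fiber into lower bounds for its cardinality.
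Part (a) is an instance of the Cayley--Bacharach inequalities predicted in \cite{EGH96}.
The count by digits follows the method of Heijnen--Pellikaan for Reed--Muller codes \cite{HP98}.

\begin{lemma}\label{lem:count}
In Setup~\ref{setup:standing}, let $y\in U$.
\begin{enumerate}
\item[(a)] If $0\leq k\leq q-1$ and $u_y(t+k)\geq1$, then $M\geq(k+1)q^r$.
\item[(b)] If $u_y(t)\geq2$, then $M\geq2q^r-q^{r-1}$.
\item[(c)] If $a,b$ are integers with $0\leq a\leq t+1$ and $M\leq bq^r$, then
\[
 u_y(t-a)\leq\binom{a+b+r}{r+1}-\binom{a+r}{r+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $\beta\geq0$, let $s(\beta)$ be the sum of its digits in base $q$.

\begin{claim}\label{claim:digits}
For every $D\geq0$,
\[
 u_y(D-1)\leq\#\{\beta: 0\leq\beta<M,\ s(\beta)\geq D\}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:digits}]
After a linear change of the target coordinates, $Z_y$ is the set $\{f_1=\cdots=f_n=0\}$.
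Choose a linear form $\ell$ that vanishes at no point of $Z_y$, and write
\[
 A=R/(I(Z_y)+(\ell))=\mathbb C[z_1,\ldots,z_n]/\mathfrak a.
\]
The images of $f_1,\ldots,f_n$ form a regular sequence in $\mathfrak a$.
As $\ell$ is a nonzerodivisor modulo $I(Z_y)$, we have $\dim A_j=h_y(j)-h_y(j-1)$.
Hence
\begin{equation}\label{eq:tail}
 \dim A=M,\qquad u_y(D-1)=\sum_{j\geq D}\dim A_j.
\end{equation}

Let $J$ be given by Theorem~\ref{thm:egh}.
Encode a monomial $z_1^{a_1}\cdots z_n^{a_n}$ with all $a_i<q$ by the integer $\sum_ia_iq^{n-i}$.
Then the degree becomes $s$, and the lexicographic order becomes the usual order.
Let $E$ be the set of integers encoding the monomials outside $J$, so that $\#E=M$.
We show that
\begin{equation}\label{eq:closed}
 \gamma\in E,\quad 0\leq\beta\leq\gamma,\quad s(\beta)\leq s(\gamma)
 \quad\Longrightarrow\quad\beta\in E,
\end{equation}
by induction on $s(\gamma)-s(\beta)$.
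If the difference is zero, this is the lexicographic property of $J$.
Otherwise, let $\gamma'$ be obtained from $\gamma$ by lowering its last nonzero digit by one.
Then $\gamma'\in E$, because $J$ is an ideal.
Every integer in the interval $(\gamma',\gamma]$ has digit sum at least $s(\gamma)$, so $\beta\leq\gamma'$.
The induction hypothesis applies to $\gamma'$ and gives \eqref{eq:closed}.

By \eqref{eq:tail}, $u_y(D-1)$ is the number of $\gamma\in E$ with $s(\gamma)\geq D$.
If all these $\gamma$ are less than $M$, the claim holds.
If one of them is at least $M$, then \eqref{eq:closed} shows that $E$ contains every $\beta<M$ with $s(\beta)<D$.
Since $\#E=M$, the claim holds in this case too.
\end{proof}

Recall that $t+1=r(q-1)$.
For $0\leq k\leq q-1$, the least integer with digit sum at least $r(q-1)+k$ is $(k+1)q^r-1$.
This proves (a).
The two least integers with digit sum at least $r(q-1)$ are $q^r-1$ and $2q^r-q^{r-1}-1$.
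This proves (b).

For (c), write an integer $\beta<bq^r$ as $iq^r+\beta_0$, with $0\leq i<b$ and $0\leq\beta_0<q^r$.
If $s(\beta)\geq r(q-1)-a$, then the $r$ digits of $q^r-1-\beta_0$ have sum at most $a+i$.
This leaves at most $\binom{a+i+r}{r}$ choices for $\beta_0$.
Summing over $i$ gives (c).
\end{proof}

\section{Separating a fiber by adjunction}
\label{sec:adjunction}

A general linear projection maps $W$ finitely and birationally onto a reduced hypersurface $W'\subseteq\mathbf P^{r+1}$ of degree $w$.
We fix such a projection, taking the identity if $r=n-1$.
Its coordinates are $r+2$ linear forms in $R$.

The following lemma is part (3) of the theorem, and it is needed again in Lemma~\ref{lem:compare}.
It is an effective counterpart of the duality argument in \cite[Section~4]{LM26}.
Serre vanishing is replaced by Kawamata--Viehweg vanishing, and the fixed embedding of the canonical sheaf by adjunction on $W'$.

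\begin{lemma}\label{lem:adjunction}
In Setup~\ref{setup:standing}, we have $w\geq q+1-\lfloor q/d\rfloor$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the disjoint union of projective resolutions of the components of $W$.
Let $H$ be the pullback to $\widetilde W$ of the hyperplane class, and let $\psi:\widetilde W\to W'$ and $g:\widetilde W\to V$ be the induced maps.
Then $g^*\mathcal O_V(1)\simeq\mathcal O(qH)$.
Choose a dense open set $U'\subseteq U$ such that $g^{-1}(U')$ lies over the open set where $\psi$ is an isomorphism.
We identify $g^{-1}(U')$ with $f^{-1}(U')$.

Choose $r-1$ general hyperplanes in the target.
They cut $V$ in an integral curve $\Gamma$ of degree $d$.
Their pullbacks successively cut out
\[
 \widetilde W=W_0\supset W_1\supset\cdots\supset W_{r-1}=C,
\]
where $W_i$ is smooth of pure dimension $r-i$.
The complement of $g^{-1}(U')$ has dimension less than $r$, so every component of every $W_i$ meets $g^{-1}(U')$.
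It follows that $H$ is nef and big on each of these components, and that each component of $C$ maps onto $\Gamma$.

Let $y\in\Gamma\cap U'$ be general, and regard $Z_y$ as a reduced divisor on $C$.
Put $k=\lfloor q/d\rfloor+1$.
If a component $C'$ of $C$ has degree $M'$ over $\Gamma$, then it contains $M'$ points of $Z_y$, and $q(H\cdot C')=M'd$.
Thus $kH-Z_y$ has degree $M'(kd/q-1)>0$ on $C'$.
Hence $H^1(C,K_C+kH-Z_y)=0$, and the sections of $K_C+kH$ take arbitrary values on $Z_y$.

For $0\leq i\leq r-2$, Kawamata--Viehweg vanishing \cite[Theorem~4.3.1]{Laz04} gives
\[
 H^1\bigl(W_i,K_{W_i}+((r-2-i)q+k)H\bigr)=0.
\]
By adjunction, the restriction map
\[
 H^0\bigl(W_i,K_{W_i}+((r-1-i)q+k)H\bigr)
 \longrightarrow
 H^0\bigl(W_{i+1},K_{W_{i+1}}+((r-2-i)q+k)H\bigr)
\]
is therefore surjective.
So the sections of $K_{\widetilde W}+((r-1)q+k)H$ take arbitrary values on $Z_y$.

The trace map $\psi_*\omega_{\widetilde W}\to\omega_{W'}\simeq\mathcal O_{W'}(w-r-2)$ is an isomorphism near $\psi(Z_y)$.
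Every section of a twist of $\mathcal O_{W'}$ is the restriction of a form on $\mathbf P^{r+1}$, since $r\geq1$.
Hence the forms of degree
\[
 j=(r-1)q+k+w-r-2
\]
take arbitrary values on $Z_y$, and so do the forms of any larger degree.
On the other hand, $u_y(t)\geq1$ by Lemma~\ref{lem:relation}(a).
Therefore $j\geq t+1=rq-r$, which reads $w\geq q+2-k$.
\end{proof}

\section{Comparing fibers}
\label{sec:comparison}

Lemma~\ref{lem:adjunction} gives a bound of order $q$, and part (2) asks for a further factor $d$.
We obtain it by showing that a bounded number of fibers already detects the equations of $W$ of low degree, unless some fiber carries an additional relation.

\begin{lemma}\label{lem:compare}
In Setup~\ref{setup:standing}, assume that $V$ is not linear.
Put $a=\lceil q/2\rceil$ and $\nu=\binom{m+1}{r+1}$.
Then there is a point $y\in U$ such that
\[
 u_y\bigl(t+\lfloor q/2\rfloor\bigr)\geq1
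 \qquad\text{or}\qquad
 \nu\,u_y(t-a)\geq\binom{a+r+1}{r+1}.
\]
\end{lemma}

\begin{proof}
Note that $\lfloor q/2\rfloor=q-a$.
Assume that $u_y(t+q-a)=0$ for every $y\in U$.
The spaces $T_y$ lie in the $(m+1)$-dimensional span of $\widehat V$.
We can therefore choose $y_1,\ldots,y_k\in U$, with $k\leq\nu$, such that every $\xi_y$ is a linear combination of $\xi_{y_1},\ldots,\xi_{y_k}$.

Let $P\in R_a$ vanish on $Z_{y_1}\cup\cdots\cup Z_{y_k}$.
For each $Q\in R_{t+q-a}$, Lemma~\ref{lem:relation}(b) shows that $\Psi_{PQ}$ kills every $\xi_{y_i}$, and hence every $\xi_y$.
Applying the same lemma at $y$, we get
\[
 \sum_{x\in Z_y}Q(x)P(x)\,\eta_x=0
 \qquad(y\in U,\ Q\in R_{t+q-a}).
\]
So each coordinate of $(P(x)\eta_x)_x$ is a relation of degree $t+q-a$, and is zero by assumption.
As $\eta_x\neq0$, the form $P$ vanishes on $f^{-1}(U)$, and thus on $W$.

Since $d\geq2$, Lemma~\ref{lem:adjunction} gives $w\geq a+1$.
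No nonzero form of degree $a$ on $\mathbf P^{r+1}$ vanishes on the hypersurface $W'$.
These forms therefore restrict injectively to $Z_{y_1}\cup\cdots\cup Z_{y_k}$, and
\[
 \sum_{i=1}^kh_{y_i}(a)\geq\binom{a+r+1}{r+1}.
\]
For one of the points $y=y_i$, we obtain $\nu\,h_y(a)\geq\binom{a+r+1}{r+1}$.

It remains to see that $u_y(t-a)\geq h_y(a)$.
Choose a linear functional $\theta$ with $\lambda_x=\langle\theta,\eta_x\rangle\neq0$ for all $x\in Z_y$.
By Lemma~\ref{lem:relation}(a), the map $P|_{Z_y}\mapsto(\lambda_xP(x))_x$ embeds the restrictions of forms of degree $a$ in the space of relations of degree $t-a$.
\end{proof}

\begin{remark}\label{rem:elementary}
Lemma~\ref{lem:compare} yields $w\geq c_nqd$, for some $c_n>0$ depending only on $n$, without Theorem~\ref{thm:egh}.
In the second alternative, simply use $M\geq u_y(t-a)$.
In the first, put $k=\lfloor q/2\rfloor$ and $b=\lceil k/(n-r)\rceil$.
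By \eqref{eq:tail}, the algebra $A=\mathbb C[z_1,\ldots,z_n]/\mathfrak a$ is nonzero in degree $r(q-1)+k$.
Suppose that the zero set of $\mathfrak a_b$ in $\mathbb C^n$ had dimension at most $r$.
Then $\mathfrak a$ would contain a regular sequence made of $n-r$ forms of degree $b$ and $r$ forms of degree $q$.
So $A$ would vanish above degree $r(q-1)+(n-r)(b-1)<r(q-1)+k$, which is false.
This zero set thus has dimension at least $r+1$, and Noether normalization gives $\dim A_j\geq\binom{j+r}{r}$ for $j\leq b$.
Hence $M\geq\binom{b+r+1}{r+1}$, where $b\geq q/(3n)$.
In both alternatives $M\geq c_nq^{r+1}$, and \eqref{eq:projection} applies.
\end{remark}

The last lemma is part (4) of the theorem.
Here we compare the fibers over $V$ with those over a larger subvariety.
We use the theorem of Ein--Lazarsfeld--Smith \cite[Theorem~A]{ELS01}: if $I$ is the ideal of a subvariety of codimension $c$ in affine space, then every polynomial of multiplicity at least $ck$ along that subvariety belongs to $I^k$.

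\begin{lemma}\label{lem:large}
In Setup~\ref{setup:standing}, with $c=n-r$, we have
\[
 w\geq qd\,\bigl(1-2nc\,d^{-1/c}\bigr).
\]
\end{lemma}

\begin{proof}
Let $I$ be the homogeneous ideal of $V$.
Let $\delta\geq1$ be the least integer such that $V$ is an irreducible component of the zero set of $I_\delta$.
B\'ezout's inequality, applied to $c$ general elements of $I_\delta$, gives $d\leq\delta^c$.
By the minimality of $\delta$, there is a subvariety $V'\supsetneq V$ on which all forms in $I$ of degree less than $\delta$ vanish.

Let $y'$ be a general point of $V'$, and put $M'=\#f^{-1}(y')$.
Then $M'\geq q^{\dim V'}\geq q^{r+1}$.
This is clear if $V'=\mathbf P^n$, and otherwise follows from Lemmas~\ref{lem:relation}(a) and~\ref{lem:count}(a) applied to $V'$.
By \eqref{eq:projection} we are done if $M\geq M'$, so assume that $k=M'-M>0$.

The set $f^{-1}(y')$ lies in a zero-dimensional complete intersection of $n$ forms of degree $q$.
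It therefore imposes independent conditions on forms of degree $nq$.
Choose $P_1,\ldots,P_{M'}\in R_{nq}$ such that each $P_i$ is nonzero at exactly one point of this set, with different points for different $i$.
Consider the matrix
\[
 G=\bigl(\Tr(P_iP_j)\bigr)_{1\leq i,j\leq M'},
\]
whose entries are forms of degree $2n$.
By \eqref{eq:trace-function}, $G$ is diagonal and invertible at $y'$.
By the same formula, its value at $y\in U$ is a sum of $M$ matrices of rank at most one.
So $G$ has rank at most $M$ on $\widehat V$.

The form $\Delta=\det G$ thus has degree $2nM'$, does not vanish on $V'$, and has multiplicity at least $k$ along $\widehat V$.
By the theorem of Ein--Lazarsfeld--Smith, $\Delta^c\in I^k$.
Write $\Delta^c$ as a sum of products of $k$ forms in $I$, each product having degree $2ncM'$.
One of these products does not vanish on $V'$, and all its factors then have degree at least $\delta$.
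Hence $k\delta\leq2ncM'$, and
\[
 M\geq M'\Bigl(1-\frac{2nc}{\delta}\Bigr)\geq M'\bigl(1-2nc\,d^{-1/c}\bigr).
\]
If the last factor is negative, the lemma is trivial.
Otherwise it follows from $M'\geq q^{r+1}$ and \eqref{eq:projection}.
\end{proof}

\section{Examples}
\label{sec:examples}

Write $Y_0,\ldots,Y_n$ for the coordinates of the target.
The first example shows that the order $qd$ in (2) and the leading term in (4) cannot be increased.

\begin{example}\label{ex:power}
Let $f=[X_0^q:\cdots:X_n^q]$, and let $V$ be a general hypersurface of degree $d$ in a coordinate subspace of dimension $r+1$.
Then $f^{-1}(V)$ is a hypersurface of degree $qd$ in the same subspace.
\end{example}

The next two examples are conics in $\mathbf P^2$.
They extend to all $1\leq r<n$ without change of degrees: append the components $X_3^q,\ldots,X_n^q$ to the map, and add the equations $Y_{r+2}=\cdots=Y_n=0$ to that of the conic.

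\begin{example}\label{ex:gap}
Let $f=[X_0^2:X_1^2:X_2^2+X_0X_1]$ and $V=\{Y_2^2=Y_0Y_1\}$.
The equation of $V$ pulls back to $X_2^2(X_2^2+2X_0X_1)$.
So $\deg f^{-1}(V)=3=\frac32\deg V$, and equality holds in (1).
\end{example}

\begin{example}\label{ex:heron}
Let $q=2k$, and put
\[
 f=\bigl[(X_1^k+X_2^k)^2:(X_0^k+X_2^k)^2:(X_0^k+X_1^k)^2\bigr].
\]
Let $V$ be the smooth conic
\[
 2(Y_0Y_1+Y_1Y_2+Y_2Y_0)-Y_0^2-Y_1^2-Y_2^2=0.
\]
By Heron's formula, its equation pulls back to
\[
 16\,(X_0X_1X_2)^k\,(X_0^k+X_1^k+X_2^k).
\]
So $\deg f^{-1}(V)=\frac q2+3$, whereas (3) gives the lower bound $\frac q2+1$.
The ratio $\deg f^{-1}(V)/(q\deg V)$ tends to $\frac14$ as $k\to\infty$.
\end{example}

\end{document}
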